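\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lo}{\underline{\omega}}
\newcommand{\hi}{\overline{\omega}}

\begin{document}

\title{On the Exact Conditions for Full Disclosure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sender commits to a disclosure policy before learning the state. Catonini and Stepanov (2022) give a sufficient condition on the parties' utility functions for full disclosure to be optimal. We give a necessary and sufficient one, for any compact state space and actions of any finite dimension. When pooling states creates no new actions, it is one explicit inequality between two states. An inequality between $n+1$ states does the same for $n$ interacting receivers who can be addressed privately. We determine how many states an exact condition must compare, with or without this proviso. Finally, for an interval of states, we settle the cases that Catonini and Stepanov leave open in their principal-agent model, and we extend the analysis to teams.
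\end{abstract}

\section{Introduction}

We study Bayesian persuasion (Rayo and Segal (2010), Kamenica and Gentzkow (2011)) with nonlinear preferences, and ask when the sender can do no better than reveal the state. For a scalar state and action, Catonini and Stepanov (2022), henceforth CS, show that it is enough that a certain ratio of derivatives of the two utility functions be monotone. Their condition is easy to verify, but it is not necessary. In their leading application, it leaves an open set of parameters undecided. In this paper we find the exact condition, and we extend it to multidimensional actions and to several receivers.

To see the idea, think of a principal who always tells an agent how productive his effort is. She now contemplates a rare lie: in state $\omega$, with a small probability, she will announce $\theta$. When she lies, she gets the effort that suits $\theta$ instead of the one that suits $\omega$. Moreover, the agent now has a slight doubt whenever he hears $\theta$, so he adjusts his effort also when the announcement is true. Both effects are of first order, and both can be read off the utility functions. Our condition says that their sum is never positive.

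We show that ruling out these lies rules out \emph{every} profitable policy, provided that there are no \emph{gaps}: each action that the receiver can be induced to take is optimal for him in some state. This is automatic with a scalar action and an interval of states. If there are gaps and the action has $d$ dimensions, one must also check certain pools of at most $d+1$ states, and nothing else (Theorem \ref{main}).

The argument extends to $n$ receivers who play a game after observing private messages. Now a lie tells each receiver a possibly different state. Absent gaps, full disclosure is optimal if and only if no such lie is profitable (Theorem \ref{games}). In particular, this covers games of strategic complements with scalar actions and an interval of states. The table reports how many states must be compared at a time. Every entry is sharp (Theorem \ref{order}).

\begin{center}
\begin{tabular}{l|cc}
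 & no gaps & gaps allowed\\ \hline
one receiver, $d$-dimensional action & $2$ & $d+1$\\
$n\geq 2$ receivers, private messages & $n+1$ & no finite number
\end{tabular}
\end{center}

We then return to the principal-agent model of CS. The agent and the principal have relative risk aversion $\gamma$ and $\rho$, and output has elasticity $\kappa$ in effort. For $\gamma<1$, CS obtain full disclosure when $\rho\leq\gamma$. We show that it is optimal on every interval of states exactly when $\rho\leq\gamma+\kappa(1-\gamma)^2$, and we give the answer for each fixed interval and all parameters. In a team, the same threshold applies with the smallest individual elasticity in place of $\kappa$.

\bigskip

For one receiver with a scalar action and single-crossing preferences, Kolotilin (2018) and Kolotilin et al. (2025) show that full disclosure is optimal if and only if no posterior on two states is profitable. They also develop the duality approach that lies behind our sufficiency arguments. The vector $q$ below is their multiplier on the receiver's first-order condition, evaluated at a degenerate posterior. Under their assumptions, the scalar case of our two-state inequality can be deduced from their complementary slackness theorem. Our treatment of gaps uses the extreme-point argument by which they reduce to pairs of states.

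Malamud and Schrimpf (2021) allow for multidimensional actions, with public messages and a prior that has a density. Their necessary conditions for optimality essentially contain the necessity of the two-state inequality in that setting. They leave sufficiency open outside moment persuasion. For full disclosure, we identify exactly the receivers for whom the inequality is always sufficient, and what must be added for the others.

With private messages, Smolin and Yamashita (2026) show that a policy is optimal if it admits a dual certificate, and the sufficiency half of Theorem \ref{games} uses this principle. Their general result does not supply the certificate or guarantee that one exists. They construct certificates for symmetric linear-quadratic games, and Miyashita and Ui (2025) characterize optimality in linear-quadratic-Gaussian games. We show that, in nonlinear games without gaps, one explicit candidate decides the question: if it fails, full disclosure can be beaten.

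Section \ref{model} describes the model, and Section \ref{conditions} presents the conditions. Section \ref{special} specializes them to familiar preferences, and Section \ref{PA} contains the application. The Appendix collects the proofs.

\section{Model}\label{model}

The state $\omega$ has a common prior $p$, whose support $\Omega$ is a compact metric space, possibly finite. The sender (she) commits to a policy, which assigns a distribution of messages to each state. The receiver (he) sees the message and picks an action $a$ from a compact convex set $A\subset\R^d$.

The receiver's utility $U(\omega,a)$ and the sender's utility $V(\omega,a)$ are defined for $a$ in a neighborhood of $A$. We assume that $V$ is differentiable in $a$, that $U$ is twice differentiable in $a$ with negative definite Hessian $U_{aa}$, and that $U$, $U_a$ and $V$ are jointly continuous. Under each belief $\mu\in\Delta(\Omega)$ the receiver has a unique optimal action $a(\mu)$. We assume that it satisfies
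\begin{equation}\label{foc}
\int U_a(\omega,a(\mu))\,d\mu(\omega)=0 .
\end{equation}
We write $a^*(\omega)$ for the optimal action in state $\omega$. When $d=1$, (\ref{foc}) holds for all beliefs as soon as it holds for the degenerate ones, which is what CS assume.

The sender's gain from revealing $\omega$ instead of inducing $a$ is
\[
G(\omega,a):=V(\omega,a^*(\omega))-V(\omega,a).
\]
Let $\overline G(\mu):=\int G(\omega,a(\mu))\,d\mu(\omega)$. We call $\mu$ \emph{profitable} if $\overline G(\mu)<0$. The following fact is standard.

\begin{lemma}\label{beliefs}
Full disclosure is optimal if and only if no belief is profitable.
\end{lemma}

\section{Necessary and sufficient conditions}\label{conditions}

\subsection{Main condition}

Take a message that reveals $\theta$, and mix into it a small weight $\varepsilon$ of state $\omega$. The receiver's marginal utility at $a^*(\theta)$ moves from zero to $\varepsilon U_a(\omega,a^*(\theta))$, and he adjusts his action to restore (\ref{foc}). In state $\theta$, the value of this adjustment to the sender, per unit of the receiver's marginal utility, is
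\[
q(\theta):=\big[-U_{aa}(\theta,a^*(\theta))\big]^{-1}V_a(\theta,a^*(\theta)).
\]
In state $\omega$, the sender gives up approximately $\varepsilon G(\omega,a^*(\theta))$. Hence no rare lie pays, to first order, when
\begin{equation}\label{C}
\text{for all }\omega,\theta\in\Omega,\qquad
V(\omega,a^*(\omega))-V(\omega,a^*(\theta))\ \geq\ q(\theta)\cdot U_a(\omega,a^*(\theta)).
\end{equation}

Now take any belief $\mu$ such that $a(\mu)=a^*(\theta)$ for some $\theta$. If we integrate (\ref{C}) with respect to $\mu$, the right-hand side vanishes by (\ref{foc}). So $\mu$ is not profitable, however many states it pools.

This leaves the beliefs with $a(\mu)\notin a^*(\Omega)$. We say that they \emph{fall in a gap}. There are no gaps in two leading cases:
\begin{itemize}
\item $d=1$ and $\Omega$ is connected. Then $U_a(\cdot,a(\mu))$ is continuous and has mean zero under $\mu$, so it vanishes at some state.
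\item $\Omega$ is a convex subset of a Euclidean space and $U_a$ is affine in $\omega$. Then $a(\mu)=a^*(\E_\mu\omega)$.
\end{itemize}
Neither case restricts the sender's utility.

To deal with gaps, call a finitely supported belief $\mu$ a \emph{minimal pool} if the family $(U_a(\omega,a(\mu)))_{\omega\in\operatorname{supp}\mu}$ is affinely independent. A minimal pool has at most $d+1$ states. Its support and action determine its probabilities through (\ref{foc}).

\begin{theorem}\label{main}
Full disclosure is optimal if and only if (\ref{C}) holds and no minimal pool that falls in a gap is profitable. In particular, if there are no gaps, full disclosure is optimal if and only if (\ref{C}) holds.
\end{theorem}

\subsection{Comparison with the condition of CS}

Let $d=1$ and $h:=V_a/(-U_{aa})$. The main theorem of CS states that full disclosure is optimal if
\begin{equation}\label{CS}
a_1<a_2\ \text{ and }\ U_a(\omega_1,a_1)<0<U_a(\omega_2,a_2)
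\quad\Longrightarrow\quad h(\omega_1,a_1)\leq h(\omega_2,a_2).
\end{equation}
When $V_a$ and $U_{aa}$ are continuous, the inequality in (\ref{C}) reads
\begin{equation}\label{integral}
\int_{a^*(\theta)}^{a^*(\omega)}\big[h(\omega,b)-h(\theta,a^*(\theta))\big]\,|U_{aa}(\omega,b)|\,db\ \geq\ 0 .
\end{equation}
So (\ref{CS}) compares values of $h$ point by point, whereas optimality depends on their averages. In fact, (\ref{CS}) is the best condition that uses only the \emph{ranking} of these values.

\begin{proposition}\label{ordinal}
Let $d=1$, let $\Omega$ be connected, and let $V_a$ and $U_{aa}$ be jointly continuous. Then (\ref{CS}) holds if and only if full disclosure is optimal for every sender whose ratio is $\psi\circ h$, with $\psi$ continuous and nondecreasing.
\end{proposition}

\subsection{Several receivers}

Suppose now that each receiver $i=1,\dots,n$ observes a private message and chooses $a_i$ from a compact convex set $A_i\subset\R^{d_i}$. Let $a=(a_1,\dots,a_n)\in A:=\prod_iA_i$. Receiver $i$'s utility is continuous in $(\omega,a)$ and strictly concave in $a_i$, with gradient $u_i(\omega,a)$ in $a_i$. Let $u=(u_1,\dots,u_n)$. We assume the following.
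\begin{itemize}
\item The functions $V$ and $u$, and their derivatives in $a$, are jointly continuous.
\item Each receiver's best reply to any belief about $(\omega,a_{-i})$ sets the expectation of $u_i$ to zero.
\item In each state $\theta$, the complete-information game has a unique Nash equilibrium $a^*(\theta)$, and the Jacobian $J(\theta):=D_au(\theta,a^*(\theta))$ is invertible.
\end{itemize}
Full disclosure means announcing the state publicly. It is optimal if no Bayes-Nash equilibrium under any policy gives the sender more. We say that there are \emph{no gaps} if, in every equilibrium under every policy, $a_i\in a_i^*(\Omega)$ almost surely for each $i$. Note that the profile $a$ need not lie in $a^*(\Omega)$.\footnote{For $n=1$ this agrees with the earlier definition, by the approximation in the proof of Lemma \ref{beliefs}.}

\begin{lemma}\label{complements}
If actions are scalar, $\Omega$ is an interval, and each $u_i$ is nondecreasing in $\omega$ and in $a_{-i}$, then there are no gaps.
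\end{lemma}

Define $G$ as before, and let
\[
q(\theta)=(q_1(\theta),\dots,q_n(\theta)):=-\big[J(\theta)^{\top}\big]^{-1}V_a(\theta,a^*(\theta)).
\]
Thus $q_i(\theta)$ is the value to the sender of raising $i$'s marginal utility in state $\theta$, once all the receivers have reacted. Suppose that, in state $\omega$, the sender occasionally tells each receiver $i$ that the state is $\theta_i$. No such lie pays, to first order, when
\begin{equation}\label{Cn}
\begin{gathered}
\text{for all }\omega,\theta_1,\dots,\theta_n\in\Omega,\text{ with }\hat a:=(a_1^*(\theta_1),\dots,a_n^*(\theta_n)),\\
V(\omega,a^*(\omega))-V(\omega,\hat a)\ \geq\ \sum_{i=1}^n q_i(\theta_i)\cdot u_i(\omega,\hat a).
\end{gathered}
\end{equation}

\begin{theorem}\label{games}
If there are no gaps, full disclosure is optimal if and only if (\ref{Cn}) holds. More precisely:
\begin{enumerate}
\item[(i)] If (\ref{Cn}) holds and there are no gaps, full disclosure is optimal.
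\item[(ii)] If (\ref{Cn}) fails, then, with or without gaps, there is a policy that has an equilibrium and whose equilibria are all strictly better for the sender than full disclosure.
\item[(iii)] If there are gaps, there is a smooth $V$ for which (\ref{Cn}) holds and full disclosure is suboptimal.
\end{enumerate}
\end{theorem}

Checking (\ref{Cn}) only requires solving the complete-information games. By part (ii), the characterization does not depend on how equilibria are selected.

\subsection{How many states must be compared}

Ideally, one would like a two-state condition that is exact in every problem. To see what is possible, say that a problem \emph{passes the $k$-state test} if full disclosure is optimal for every prior supported on at most $k$ states of $\Omega$. Such a problem satisfies every necessary condition that examines the utility functions $k$ states at a time. So, if the test is not sufficient for the optimality of full disclosure under $p$, no such condition is exact.

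\begin{theorem}\label{order}
\begin{enumerate}
\item[(i)] Fix a single receiver and $k\geq2$. The $k$-state test is sufficient for every $V$ if and only if no minimal pool with more than $k$ states falls in a gap. The $(d+1)$-state test is always sufficient. The $d$-state test need not be, even when $\Omega=[0,1]$.
\item[(ii)] With $n$ receivers and no gaps, the $(n+1)$-state test is sufficient. The $n$-state test need not be.
\item[(iii)] For every $k$, there is a problem with two receivers and scalar actions that passes the $k$-state test and in which full disclosure is suboptimal.
\end{enumerate}
\end{theorem}

\section{Well-known special cases}\label{special}

In this section there is one receiver, $\Omega=A$, and $U_a(\omega,a)=\omega-a$. There are no gaps, so full disclosure is optimal if and only if
\begin{equation}\label{linear}
V(\omega,\omega)-V(\omega,\theta)\geq V_a(\theta,\theta)\cdot(\omega-\theta)\qquad\text{for all }\omega,\theta .
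\end{equation}

\subsection{Linear case}

If $V$ does not depend on the state, (\ref{linear}) says that $V$ lies above its tangent planes. We recover the familiar requirement that $V$ be convex.

\subsection{Linear receiver case}

Condition (\ref{linear}) remains exact when $V$ depends on the state. For instance, if $V=P(a-\omega)$, it becomes $P(z)\leq P(0)+\nabla P(0)\cdot z$ for all $z\in\Omega-\Omega$. In any dimension, only one tangent plane matters.

As a second example, let $\Omega=[0,1]$ and $V=-(a-c\omega)^2$. Then (\ref{linear}) is $(2c-1)(\omega-\theta)^2\geq0$, which gives the known threshold $c\geq1/2$ for quadratic losses. Condition (\ref{CS}) requires $c\geq1$.

\section{Application to a principal-agent model}\label{PA}

Throughout this section, $\Omega=[\lo,\hi]$ with $0<\lo<\hi$.

\subsection{Effects of risk aversion}

We use the specification of CS. Output is $y=\omega a^\kappa$ with $\kappa\in(0,1)$, the agent keeps a share $\delta\in(0,1)$, and
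\[
U=\frac{(\delta y)^{1-\gamma}}{1-\gamma}-a,\qquad V=\frac{((1-\delta)y)^{1-\rho}}{1-\rho},
\]
where $\gamma,\rho\geq0$ differ from $1$. Effort lies in a compact interval of positive numbers that contains the agent's unconstrained optimum in every state. Let
\[
\alpha:=\kappa(1-\gamma),\qquad r:=\frac{1-\rho}{1-\gamma}.
\]
CS show that full disclosure is optimal for $r\geq1$ and suboptimal for $r<0$. They leave $0<r<1$ open.

As we verify in the Appendix, the inequality in (\ref{C}) reduces to
\begin{equation}\label{f}
f(x):=\frac{x^{\alpha r}-1}{\alpha r}+\frac{x^{r+\alpha-1}-x^r}{1-\alpha}\leq0
\qquad\text{at }x=(\theta/\omega)^{(1-\gamma)/(1-\alpha)}.
\end{equation}

\begin{proposition}\label{crra}
Let $\underline r:=(1-\alpha)/(2-\alpha)$ and $\overline r:=\min\{1,1-\alpha\}$.
\begin{enumerate}
\item[(i)] If $r\geq\overline r$, full disclosure is optimal.
\item[(ii)] If $r\leq\underline r$, full disclosure is suboptimal.
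\item[(iii)] If $\underline r<r<\overline r$, then $f$ has a unique zero $x_0$ in $(0,1)$, and full disclosure is optimal if and only if $(\lo/\hi)^{|1-\gamma|/(1-\alpha)}\geq x_0$.
\end{enumerate}
\end{proposition}

For $\gamma<1$, case (i) is $\rho\leq\gamma+\kappa(1-\gamma)^2$. So the principal can be more risk averse than the agent and still prefer transparency. For example, take a risk neutral agent and $\kappa=1/2$, where the sufficient condition $r\geq1$ covers only $\rho=0$. Full disclosure is always optimal for $\rho\leq1/2$, and never for $\rho\geq2/3$. In between, it is optimal exactly when $\hi/\lo$ is not too large.

\subsection{Teams}

Now let $y=\omega\prod_{i=1}^na_i^{\kappa_i}$, with $\kappa_i>0$ and $\kappa:=\sum_i\kappa_i<1$. Agent $i$ keeps a share $\delta_i>0$ and has utility $(\delta_iy)^{1-\gamma}/(1-\gamma)-a_i$, with $0\leq\gamma<1$. The principal keeps the remaining share, which is positive, and has relative risk aversion $\rho\neq1$. To exclude the equilibrium in which nobody works, let $A_i=[a_i^*(\lo)/L,\ La_i^*(\hi)]$. Here $a^*$ is the positive solution of the first-order conditions, and $L\geq1$ is arbitrary.

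\begin{proposition}\label{team}
If
\[
\rho\leq\gamma+(1-\gamma)^2\min_i\kappa_i,
\]
full disclosure is optimal. Otherwise, it is suboptimal whenever $\hi/\lo$ is large enough.
\end{proposition}

Under public messages the team acts like one agent with elasticity $\kappa$. So, if $\rho$ lies strictly between this threshold and $\gamma+\kappa(1-\gamma)^2$, and $\hi/\lo$ is large, full disclosure is the best public policy but a private lie beats it. Note also that the region $\rho\leq\gamma$ found by CS is exactly the one in which full disclosure is optimal for \emph{every} team and every interval of states.

\section{Conclusion}

When pooling creates no new actions, full disclosure is optimal exactly when it withstands rare lies. This gives an explicit test for any dimension of the action and any number of receivers. With gaps and one receiver, minimal pools complete the test. With gaps and several receivers, our condition is only necessary, and no condition on a bounded number of states can be exact. Like CS, we have assumed that best replies satisfy first-order conditions with equality. We leave corner solutions open.

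\section{Appendix}

\begin{proof}[Proof of Lemma \ref{beliefs}]
The payoff from full disclosure minus the payoff from any policy is the expectation of $\overline G(\mu)$ over the posteriors that the policy induces. This proves the ``if'' part.

For the converse, note that $a(\cdot)$, $a^*$ and $\overline G$ are continuous by the maximum theorem, with the weak topology on beliefs. If some belief is profitable, then so is a finitely supported one. So is the belief $\mu$ obtained by replacing each of its atoms with $p$ conditioned on a small enough ball around it. This $\mu$ has a bounded density with respect to $p$, so $\tau\mu\leq p$ for some $\tau>0$. Let the sender send one common message with probability $\tau\,d\mu/dp$, and reveal the state otherwise. Relative to full disclosure, she gains $-\tau\overline G(\mu)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: if no belief on two states is profitable, (\ref{C}) holds.} Fix $\omega,\theta$ and let $a_0=a^*(\theta)$. Let $a_\varepsilon$ be the optimal action when $\theta$ and $\omega$ have weights proportional to $1$ and $\varepsilon$. Then $a_\varepsilon\to a_0$ as $\varepsilon\downarrow0$, and $U_a(\theta,a_\varepsilon)+\varepsilon U_a(\omega,a_\varepsilon)=0$. Since $U_a(\theta,a_0)=0$, we get
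\[
U_{aa}(\theta,a_0)(a_\varepsilon-a_0)+o(|a_\varepsilon-a_0|)=-\varepsilon U_a(\omega,a_0)+o(\varepsilon).
\]
The Hessian is invertible, so $a_\varepsilon-a_0=O(\varepsilon)$, and then
\[
a_\varepsilon-a_0=\varepsilon[-U_{aa}(\theta,a_0)]^{-1}U_a(\omega,a_0)+o(\varepsilon).
\]
Using the symmetry of the Hessian,
\[
0\leq G(\theta,a_\varepsilon)+\varepsilon G(\omega,a_\varepsilon)
=\varepsilon\big[G(\omega,a_0)-q(\theta)\cdot U_a(\omega,a_0)\big]+o(\varepsilon).
\]
This gives (\ref{C}). Together with Lemma \ref{beliefs}, it proves necessity.

\emph{Step 2: sufficiency.} Take any belief $\mu$ and let $a=a(\mu)$. If $a=a^*(\theta)$ for some $\theta$, then (\ref{C}) and (\ref{foc}) give $\overline G(\mu)\geq q(\theta)\cdot\int U_a(\omega,a)\,d\mu=0$.

Suppose instead that $a\notin a^*(\Omega)$. The point $(0,\overline G(\mu))$ is the mean under $\mu$ of the continuous map $\omega\mapsto(U_a(\omega,a),G(\omega,a))\in\R^{d+1}$. It is therefore a convex combination of the values of this map on some finite set $S$. Consider the nonempty polytope of beliefs $\nu\in\Delta(S)$ with $\int U_a(\omega,a)\,d\nu=0$. By concavity, all of them induce $a$, so $\overline G$ is linear on the polytope. Hence some vertex $\nu$ has $\overline G(\nu)\leq\overline G(\mu)$.

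The vectors $U_a(\omega,a)$, $\omega\in\operatorname{supp}\nu$, are affinely independent, because an affine dependence would allow us to move $\nu$ in two opposite directions within the polytope. So $\nu$ is a minimal pool that falls in a gap, and $\overline G(\mu)\geq\overline G(\nu)\geq0$. Lemma \ref{beliefs} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ordinal}]
We first derive the theorem of CS from Theorem \ref{main}. This part needs only $d=1$. Assume (\ref{CS}), and let a belief $\mu$ on two states induce $a$. If $a$ is optimal in both states, $\overline G(\mu)=0$. Otherwise, label the states so that $U_a(\omega_1,a)<0<U_a(\omega_2,a)$. By Cauchy's mean value theorem,
\[
G(\omega_i,a)=h(\omega_i,b_i)\,U_a(\omega_i,a),\qquad\text{with }a^*(\omega_1)<b_1<a<b_2<a^*(\omega_2).
\]
By (\ref{foc}) and (\ref{CS}),
\[
\overline G(\mu)=\mu(\omega_2)\,U_a(\omega_2,a)\,[h(\omega_2,b_2)-h(\omega_1,b_1)]\geq0 .
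\]
So (\ref{C}) holds by Step 1 above. Minimal pools have at most two states, so full disclosure is optimal. Since (\ref{CS}) passes from $h$ to $\psi\circ h$, the ``only if'' part follows.

Now suppose that (\ref{CS}) fails at $(\omega_1,a_1)$ and $(\omega_2,a_2)$. Then $a^*(\omega_1)<a_1<a_2<a^*(\omega_2)$ and $h(\omega_1,a_1)>h(\omega_2,a_2)$. By connectedness, $a^*(\theta)\in(a_1,a_2)$ for some $\theta$. Let $z=h(\theta,a^*(\theta))$. If $h(\omega_2,a_2)<z$, take $\psi=\min\{\cdot,z\}$ and $\omega=\omega_2$. Otherwise $h(\omega_1,a_1)>z$, and we take $\psi=\max\{\cdot,z\}$ and $\omega=\omega_1$. In either case, the integral in (\ref{integral}) with $\psi\circ h$ in place of $h$ is strictly negative. By Theorem \ref{main}, full disclosure is suboptimal for the sender with utility $\int_{\min A}^a\psi(h(\omega,b))|U_{aa}(\omega,b)|\,db$.
\end{proof}

In any equilibrium with several receivers, strict concavity makes $a_i$ almost surely a function of $i$'s message. The first-order conditions therefore imply
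\begin{equation}\label{obedience}
\E[u_i(\omega,a)\mid a_i]=0,\qquad i=1,\dots,n .
\end{equation}
Moreover, $a^*$ has a closed graph, so $a^*$ and $q$ are continuous.

\begin{proof}[Proof of Lemma \ref{complements}]
We use the monotone iteration of Milgrom and Roberts (1990). Write $\Omega=[\lo,\hi]$, and let $\beta$ be the best-reply map in state $\hi$. It is continuous and nondecreasing. Given an equilibrium, let $\bar a_i$ be the essential supremum of $a_i$. On the event $a_i>\beta_i(\bar a_{-i})$, almost surely $u_i(\omega,a)\leq u_i(\hi,a_i,\bar a_{-i})<0$. By (\ref{obedience}), this event is null. Thus $\bar a\leq\beta(\bar a)$.

The iterates of $\beta$ starting from $\bar a$ then increase to a fixed point, which must be $a^*(\hi)$. So $a_i\leq a_i^*(\hi)$ almost surely. Symmetrically, $a_i\geq a_i^*(\lo)$. By continuity, $a_i^*$ takes every value in between.
\end{proof}

\begin{proof}[Proof of Theorem \ref{games}]
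(i) The continuous map $a_i^*$ on the compact metric space $\Omega$ has a Borel right inverse $\vartheta_i:a_i^*(\Omega)\to\Omega$. In any equilibrium, (\ref{Cn}) applies almost surely with $\theta_i=\vartheta_i(a_i)$ and $\hat a=a$. Since $q$ is bounded, (\ref{obedience}) gives
\[
\E[G(\omega,a)]\geq\sum_i\E\big[q_i(\vartheta_i(a_i))\cdot u_i(\omega,a)\big]=0 .
\]

(ii) Fix $\omega,\theta_1,\dots,\theta_n$ such that
\[
c:=\sum_iq_i(\theta_i)\cdot u_i(\omega,\hat a)-G(\omega,\hat a)>0 .
\]
Consider an auxiliary game with scenarios $0,1,\dots,n$, whose probabilities are proportional to $\varepsilon,1,\dots,1$. In scenario $j\geq1$, the state is $\theta_j$ and every receiver gets message $j$. In scenario $0$, the state is $\omega$ and receiver $i$ gets message $i$.

Let $a_i^j$ be the action of $i$ after message $j$. The profile played is $a^j=(a_1^j,\dots,a_n^j)$ in scenario $j\geq1$, and $a^0=(a_1^1,\dots,a_n^n)$ in scenario $0$. The equilibria are the solutions of
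\begin{equation}\label{aux}
u_j(\theta_j,a^j)+\varepsilon u_j(\omega,a^0)=0,\qquad u_i(\theta_j,a^j)=0\ \ (i\neq j),\qquad j=1,\dots,n .
\end{equation}

Take any sequence of equilibria with $\varepsilon\downarrow0$. Every limit point satisfies $u(\theta_j,a^j)=0$ for $j\geq1$. By uniqueness of the complete-information equilibrium, $a^j\to a^*(\theta_j)$, and so $a^0\to\hat a$. Let $e_j$ be the vector whose $j$th block is $u_j(\omega,\hat a)$ and whose other blocks are zero. Then (\ref{aux}) reads $u(\theta_j,a^j)=-\varepsilon e_j+o(\varepsilon)$. As in Step 1 of the proof of Theorem \ref{main},
\[
a^j-a^*(\theta_j)=-\varepsilon J(\theta_j)^{-1}e_j+o(\varepsilon),
\]
and so $G(\theta_j,a^j)=-\varepsilon\,q_j(\theta_j)\cdot u_j(\omega,\hat a)+o(\varepsilon)$. Summing over scenarios,
\begin{equation}\label{total}
\varepsilon G(\omega,a^0)+\sum_{j=1}^nG(\theta_j,a^j)=-\varepsilon c+o(\varepsilon).
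\end{equation}
The sequence was arbitrary. We can therefore fix $\varepsilon>0$ such that the left-hand side of (\ref{total}) is negative in every equilibrium.

Next, let $p_0,p_1,\dots,p_n$ be the prior conditioned on the balls of radius $\eta$ around $\omega,\theta_1,\dots,\theta_n$. Modify the game by drawing the state in scenario $j$ from $p_j$. Best replies are single-valued and continuous, so an equilibrium exists by Brouwer's theorem. As $\eta\downarrow0$, every limit point of equilibria solves (\ref{aux}). By compactness, for small $\eta$ every equilibrium satisfies
\[
\varepsilon\int G(\cdot,a^0)\,dp_0+\sum_{j=1}^n\int G(\cdot,a^j)\,dp_j<0 .
\]
Fix such an $\eta$, and choose $\tau>0$ with $\tau(\varepsilon p_0+\sum_{j\geq1}p_j)\leq p$. Let the sender run the scenarios on this part of the prior. On the rest, she announces the state publicly, using messages distinct from $1,\dots,n$. The equilibria under this policy combine an equilibrium of the modified game with play according to $a^*$ after public announcements. All of them beat full disclosure.

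(iii) Suppose that $a_i\notin a_i^*(\Omega)$ with positive probability in some equilibrium. Let $V=\phi(a_i)$, where $\phi\geq0$ is smooth and vanishes exactly on the closed set $a_i^*(\Omega)$. Then $q=0$ and both sides of (\ref{Cn}) are zero. Full disclosure yields zero, while that equilibrium yields a positive payoff.
\end{proof}

\begin{proof}[Proof of Theorem \ref{order}]
(i) By Lemma \ref{beliefs}, the $k$-state test is passed if and only if no belief on at most $k$ states is profitable. The ``if'' part then follows from Theorem \ref{main} and Step 1 of its proof.

Conversely, let $\mu_0$ be a minimal pool with support $S$, $|S|>k$, and action $a_0\notin a^*(\Omega)$. Define
\[
\ell(\omega,a):=\operatorname{dist}(\omega,S)+|a-a_0|^2,\qquad
\lambda(\nu):=\int\ell(\omega,a(\nu))\,d\nu .
\]
If $\lambda(\nu)=0$, then $\nu$ is supported in $S$ and induces $a_0$, so $\nu=\mu_0$ by affine independence. The beliefs on at most $k$ states form a compact set that excludes $\mu_0$. Hence the continuous function $\lambda$ has a minimum $m>0$ on this set.

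Take a smooth $\phi\geq0$ that vanishes on $a^*(\Omega)$ and has $\phi(a_0)=1$. Let
\[
V(\omega,a):=\phi(a)\,[m-\ell(\omega,a)] .
\]
Then $\overline G(\nu)=\phi(a(\nu))[\lambda(\nu)-m]$. This is nonnegative for beliefs on at most $k$ states, and equals $-m$ at $\mu_0$. So the test is passed and full disclosure is suboptimal.

The $(d+1)$-state test is sufficient because minimal pools have at most $d+1$ states. For $d\geq2$, let $\Omega=[0,1]$, $A=[0,1]^d$ and $U=-|a-(\omega,\omega^2,\dots,\omega^d)|^2$. Any belief with exactly $d+1$ states is a minimal pool, by the Vandermonde determinant. It falls in a gap, because $\E\omega^2>(\E\omega)^2$. So the $d$-state test is insufficient for some $V$. For $d=1$, use the example in (ii) with $n=1$.

\medskip
\emph{A construction for (ii) and (iii).} Let the state and the actions be scalar, with $u_i=\omega-a_i$. Let
\[
T:=\{(\omega,a):|a_i-\omega|<1/4\text{ for all }i\}.
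\]
We will choose finitely many \emph{targets} in $\Omega\times A$ whose open balls of radius $1/4$, in the maximum norm, do not meet $T$ within $\Omega\times A$. Let $B$ be the union of these balls, and let $R$ be the complement of $T\cup B$.

Take smooth functions $\phi,\chi:\Omega\times A\to[0,1]$ as follows. The function $\phi$ vanishes outside $T$ and equals one near the diagonal $a_1=\dots=a_n=\omega$. The function $\chi$ vanishes outside $B$ and equals one at the targets. For $M>0$, set $V:=-M+M\phi+(M+1)\chi$. Then full disclosure yields zero, $q=0$, and $V=1$ at the targets. In every equilibrium,
\[
\E V\leq\Pr(B)-M\Pr(R).
\]

(ii) Suppose that the $(n+1)$-state test is passed. Applying Theorem \ref{games}(ii) to priors with support $\{\omega,\theta_1,\dots,\theta_n\}$, we obtain (\ref{Cn}). Theorem \ref{games}(i) then gives optimality.

For the counterexample, let $\Omega=A_i=[0,n]$, so that there are no gaps. Use the single target $(\omega,a)=(0,(1,2,\dots,n))$ and $M=2n$. Condition (\ref{Cn}) fails at $\omega=0$, $\theta_i=i$, so full disclosure is suboptimal.

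A prior on at most $n$ states gives probability zero to one of the intervals $(j-\frac12,j+\frac12)$, $j=0,\dots,n$. If $j=0$, then $\Pr(B)=0$. If $j\geq1$, consider the event $|a_j-j|<1/4$. It contains $B$ and meets $T$ with probability zero. By (\ref{obedience}), $\omega-a_j$ integrates to zero over it. Since $\omega-a_j\leq-1/2$ on $B$ and $\omega-a_j\leq n$ on $R$, we get $\Pr(B)\leq2n\Pr(R)$. In both cases $\E V\leq0$, so the $n$-state test is passed.

(iii) Let $K=k+1$, $\Omega=\{1,\dots,K\}$ with the uniform prior, and $A_1=A_2=[1,K]$. Consider the following policy. For each $j<K$, the states $j$ and $j+1$ are pooled for receiver 1 if $j$ is odd, and for receiver 2 if $j$ is even. Each receiver is told the states that are not pooled for him. Let $b^j$ be the resulting profile in state $j$. Take the points $(j,b^j)$ as targets, with balls $B_j$. They do not meet $T$, because some coordinate of $b^j$ is $j\pm\frac12$. The policy yields $1$, so full disclosure is suboptimal.

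Now take any prior on $\Omega$, any policy and any equilibrium. Fix $j<K$, and let $i$ be the receiver for whom $j$ and $j+1$ were pooled above. The event $|a_i-j-\frac12|<\frac14$ contains $B_j$ and $B_{j+1}$, and meets neither $T$ nor any other ball. Moreover, $\omega-a_i$ lies in $(-\frac34,-\frac14)$ on $B_j$ and in $(\frac14,\frac34)$ on $B_{j+1}$. So (\ref{obedience}) gives
\[
\Pr(B_j)\leq3\Pr(B_{j+1})+4K\Pr(R),\qquad
\Pr(B_{j+1})\leq3\Pr(B_j)+4K\Pr(R).
\]
If the prior omits a state, one of the balls has probability zero. Iterating from that ball, $\Pr(B_j)\leq2K3^K\Pr(R)$ for all $j$. With $M=2K^23^K$ we get $\E V\leq0$, so the $k$-state test is passed.
\end{proof}

\noindent\textbf{The condition in the principal-agent model.} We treat one agent and teams together. Let
\[
Y:=y^{1-\gamma},\qquad \alpha_i:=\kappa_i(1-\gamma),\qquad \alpha=\sum_i\alpha_i<1,\qquad c_i:=\kappa_i\delta_i^{1-\gamma}.
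\]
Then $u_i=c_iY/a_i-1$ and, up to a positive factor, $V=Y^r/(1-\rho)$. The first-order conditions have the unique positive solution
\[
a_i^*(\omega)=c_iY^*(\omega),\qquad\text{where }Y^*(\omega)^{1-\alpha}=\omega^{1-\gamma}\prod_ic_i^{\alpha_i}.
\]
At $(\theta,a^*(\theta))$ we have
\[
a_j\frac{\partial u_i}{\partial a_j}=\alpha_j-\mathbf 1_{i=j},\qquad
a_j\frac{\partial V}{\partial a_j}=\kappa_jY^*(\theta)^r .
\]
So $J(\theta)$ is invertible, because $\alpha\neq1$. The equations that define $q$ are $\kappa_jY^*(\theta)^r+\alpha_j\sum_iq_i-q_j=0$, and their solution is
\[
q_j(\theta)=\frac{\kappa_jY^*(\theta)^r}{1-\alpha}.
\]
Let $x_i:=Y^*(\theta_i)/Y^*(\omega)=(\theta_i/\omega)^{(1-\gamma)/(1-\alpha)}$ and $X:=\prod_ix_i^{\alpha_i}$. At $(\omega,\hat a)$ we have $Y=Y^*(\omega)X$ and $u_i=X/x_i-1$. Dividing the inequality in (\ref{Cn}) by $Y^*(\omega)^r$, we obtain
\begin{equation}\label{F}
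F(x):=\frac{X^r-1}{1-\rho}+\frac1{1-\alpha}\sum_i\kappa_i\big(x_i^{r-1}X-x_i^r\big)\leq0 .
\end{equation}
For $n=1$ we have $F=\kappa f$, which gives (\ref{f}).

\begin{proof}[Proof of Proposition \ref{crra}]
There are no gaps. By Theorem \ref{main}, full disclosure is optimal if and only if
\[
g(s):=f(e^s)\leq0\qquad\text{whenever }|s|\leq\frac{|1-\gamma|}{1-\alpha}\log(\hi/\lo).
\]
Direct computation gives $g(0)=g'(0)=0$ and $g''(0)=(2-\alpha)(\underline r-r)$.

Suppose that $r\geq\overline r$, and let $t=x^r$. If $\alpha>0$, then
\[
f=\frac{t^\alpha-1}{\alpha r}+\frac{t^{1-(1-\alpha)/r}-t}{1-\alpha}.
\]
All the exponents lie in $[0,1]$, so $f$ is concave in $t$. Its value and slope at $t=1$ are zero, so $f\leq0$. If $\alpha<0$, then $r\geq1$, and the weighted AM-GM inequality gives $x^{r+\alpha-1}\leq(1-1/r)t+t^\alpha/r$. Hence
\[
f\leq\frac1{r(1-\alpha)}\Big[\frac{t^\alpha-1}{\alpha}-(t-1)\Big]\leq0,
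\]
by concavity of $t^\alpha/\alpha$. This proves (i).

If $r<\underline r$, then $g''(0)>0$ and full disclosure is suboptimal.

Finally, let $\underline r\leq r<\overline r$. The exponents $r+\alpha-1$, $0$, $\alpha r$, $r$ are distinct, and the first is the smallest. Thus $g(s)\to+\infty$ as $s\to-\infty$. By Rolle's theorem, a nonzero linear combination of four distinct real exponentials has at most three real zeros, counted with multiplicity.

If $r=\underline r$, the zero at $s=0$ has multiplicity exactly three, so $g$ changes sign there. This completes (ii). If $r>\underline r$, then $g<0$ on a punctured neighborhood of $0$, so $g$ has a zero $s_0<0$. This zero is simple, and $g$ has no zeros other than $s_0$ and $0$. Hence $g(s)\leq0$ if and only if $s\geq s_0$. This proves (iii), with $x_0=e^{s_0}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{team}]
Let $b_i=a_i/c_i$. Each $b_i$ ranges over $I=[Y^*(\lo)/L,\,LY^*(\hi)]$, and agent $i$'s first-order condition is
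\[
b_i^{1-\alpha_i}=\E\Big[Y^*(\omega)^{1-\alpha}\prod_{j\neq i}b_j^{\alpha_j}\Big].
\]
The exponents on the right are positive and sum to $1-\alpha_i$. So the solution lies in $I$ under every belief, and our assumptions on the game hold.\footnote{After a public message, every $b_i$ equals $b=\E[Y]$. Then $Y=Y^*(\omega)^{1-\alpha}b^\alpha$ and $b^{1-\alpha}=\E[Y^*(\omega)^{1-\alpha}]$, as with one agent of elasticity $\kappa$. This justifies the remark after the proposition.} By Lemma \ref{complements} and Theorem \ref{games}, full disclosure is optimal if and only if (\ref{F}) holds for all $\omega,\theta_1,\dots,\theta_n$. The inequality in the proposition is equivalent to $r\geq1-\min_i\alpha_i$.

Suppose that it holds. Then $r>0$ and $\rho<1$. With $t_j=x_j^r$,
\[
X^r=\prod_jt_j^{\alpha_j},\qquad
x_i^{r-1}X=t_i^{(r-1+\alpha_i)/r}\prod_{j\neq i}t_j^{\alpha_j/r}.
\]
In each product the exponents are nonnegative and sum to less than one. So $F$ is concave in $t$. At $t=(1,\dots,1)$ we have $F=0$ and
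\[
\frac{\partial F}{\partial t_j}=\frac{\kappa_j}{r}+\frac{\kappa\alpha_j-\kappa_j}{r(1-\alpha)}=0,
\]
because $\kappa\alpha_j=\alpha\kappa_j$. Therefore $F\leq0$ everywhere.

Suppose instead that $r<1-\alpha_i$ for some $i$. Take $\omega=\hi$, $\theta_i=\lo$, and $\theta_j=\hi$ for $j\neq i$. Then $F$ is a linear combination of powers of $x_i$, with exponents $r-1+\alpha_i$, $0$, $\alpha_ir$, $\alpha_i$ and $r$. The first exponent is negative and strictly smaller than the others, and its coefficient $\kappa_i/(1-\alpha)$ is positive. As $\hi/\lo\to\infty$, we have $x_i\to0$ and $F\to+\infty$. So (\ref{F}) fails for large $\hi/\lo$.
\end{proof}

\section*{References}
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=0pt}
\item Catonini, E., and S. Stepanov (2022). On the optimality of full disclosure. arXiv preprint; also HSE Working Paper WP9/2023/02.
\item Kamenica, E., and M. Gentzkow (2011). Bayesian persuasion. \emph{American Economic Review} 101, 2590--2615.
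\item Kolotilin, A. (2018). Optimal information disclosure: A linear programming approach. \emph{Theoretical Economics} 13, 607--635.
\item Kolotilin, A., R. Corrao, and A. Wolitzky (2025). Persuasion and matching: Optimal productive transport. \emph{Journal of Political Economy} 133; arXiv:2311.02889.
\item Malamud, S., and A. Schrimpf (2021). Persuasion by dimension reduction. arXiv:2110.08884.
\item Milgrom, P., and J. Roberts (1990). Rationalizability, learning, and equilibrium in games with strategic complementarities. \emph{Econometrica} 58, 1255--1277.
\item Miyashita, M., and T. Ui (2025). LQG information design. arXiv:2312.09479.
\item Rayo, L., and I. Segal (2010). Optimal information disclosure. \emph{Journal of Political Economy} 118, 949--987.
\item Smolin, A., and T. Yamashita (2026). Information design in smooth games. arXiv:2202.10883.
\end{list}

\end{document}
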